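\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Hull}{Hull}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Axis}{Axis}

\begin{document}

\title{The core of two actions on trees as the hull of an orbit.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Guirardel's theorem on the core of two actions of a group on $\bbR$-trees, including the CAT(0) property and the equivariant deformation retraction. The core is obtained from one well chosen orbit, by removing from the product of the trees all the quadrants which miss this orbit. The group is arbitrary, and the trees need not be complete.
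\end{abstract}

Two transverse measured foliations on a closed surface give two actions of its fundamental group on $\bbR$-trees, and the universal cover of the surface maps equivariantly to the product of these trees. Guirardel showed in \cite{Gui} that the image of this map has an analogue for nearly every pair of actions of a group $G$ on $\bbR$-trees $T_1,T_2$. This analogue is the \emph{core}, and its covolume is the intersection number of the two actions.

The \emph{fibers} of a set $F\subset T_1\times T_2$ are the sets
$$F_x=\{y\in T_2\mid (x,y)\in F\}\quad\text{and}\quad F^y=\{x\in T_1\mid (x,y)\in F\}.$$
Call $F$ \emph{admissible} if it is non-empty, closed, connected, invariant under the diagonal action of $G$, and if all its fibers are convex. The purpose of this article is to give a simpler proof of the main theorem of \cite{Gui}.

\begin{mainthm}[Guirardel]
Let a group $G$ act minimally on two $\bbR$-trees $T_1,T_2$. Suppose that
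\begin{enumerate}
\item[(a)] one of the actions is irreducible, or the two length functions are not homothetic;
\item[(b)] no non-trivial action of $G$ on a simplicial tree is refined by both $T_1$ and $T_2$.
\end{enumerate}
Then $T_1\times T_2$ has a smallest admissible subset $\calc$. The induced path metric on $\calc$ is CAT(0), and $\calc$ is an equivariant strong deformation retract of $T_1\times T_2$.
\end{mainthm}

Define the \emph{hull} of a set by removing from $T_1\times T_2$ every quadrant which misses this set. The two hypotheses then play independent roles. Under (a), some point $o$ lies in the hull of every orbit. Under (b), the hull of every orbit projects \emph{onto} both trees. The core is the hull of $G.o$, and the rest of the argument is elementary geometry of sets whose two projections are onto.

Proving this surjectivity first, and for the hull of an arbitrary orbit, is what shortens the proof. Here is how each step relates to earlier work (numbers refer to the July 2004 version of \cite{Gui}).

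\begin{description}
\item[\normalfont\textsl{The definition.}]
Quadrants are Guirardel's tool. He removes those which are \emph{light}, a condition at infinity, and notes that when the core is non-empty, the others are those meeting every orbit \cite[Remark 2.3]{Gui}. This remark is our starting point. The hull also imitates the known description of a generated median subalgebra by pairs of half-spaces. See \cite{Bo_median} for median algebras, and the introduction of \cite{Fio} for the core as a median space.

\item[\normalfont\textsl{Non-emptiness.}]
We find $o$ on a pair of axes, as in \cite[Criterion 3.3]{Gui}. The semigroup lemma of \cite[\S1.2]{Gui} is no longer needed. It is replaced by the mere existence of an element hyperbolic in both trees, which takes a few lines. Much more general existence results are in \cite{CU,CW}.

\item[\normalfont\textsl{Connectedness.}]
As in \cite{Gui}, the obstruction is a pair of facing quadrants. Here such a pair cuts an orbit in two, and the common simplicial tree is read off this partition by the usual count of separating walls. This replaces the study of twice-light rectangles and of the augmented core \cite[\S\S4.1--4.5]{Gui}. Connectedness itself follows from the retraction.

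\item[\normalfont\textsl{The retraction.}]
Our map is the endpoint map of Guirardel's diagonal semi-flow \cite[\S4.6]{Gui}. We define it through a supremum of $1$-Lipschitz functions, which gives a Lipschitz bound without charts or approximation.

\item[\normalfont\textsl{The CAT(0) property.}]
We keep the plan of \cite[\S4.7]{Gui}, which is to approximate a compact piece from outside. Our approximations are CAT(0) by Reshetnyak's gluing theorem, so there is no simple connectivity or link condition to check. We do not use the general curvature theorems of Bowditch \cite{Bo_metric}, Ricks \cite{Ricks} and Lytchak--Stadler \cite{LS}.

\item[\normalfont\textsl{The characterization.}]
We need \cite[Lemma 5.4]{Gui} only for closed sets projecting onto both trees. For those we give a one-paragraph proof, with no case distinction.
\end{description}

Section \ref{sec_prelim} lists the textbook facts on which we rely and proves two small lemmas. Hulls are defined in section \ref{sec_hull}, and the point $o$ is found in section \ref{sec_point}. Section \ref{sec_geometry} treats surjectivity, the retraction and the CAT(0) property. Section \ref{sec_smallest} concludes the proof.

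\tableofcontents

\section{Vocabulary and preliminaries}\label{sec_prelim}

\subsection{Standard facts}

Let $T$ be an $\bbR$-tree. Its connected subsets are its convex subsets, and are called subtrees. Two disjoint non-empty closed subtrees are joined by a unique shortest arc, their \emph{bridge}. The convex hull of a set is the union of the segments joining its points. An isometry between subsets of two $\bbR$-trees extends uniquely to an isometry between their convex hulls.

A \emph{direction} $\delta$ based at $x$ is a component of $T\setminus\{x\}$. It is open, its boundary is $\{x\}$, and its complement $\delta^*$ is convex. We will use the following alternative:
\begin{equation}\label{eq_nested}
\text{two directions which intersect are nested, or their union is $T$.}
\end{equation}
Indeed, if one of them misses the base point of the other, it is contained in the other by connectedness. If each contains the base point of the other, then each contains the complement of the other.

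Actions are by isometries; see \cite{CM,Chi} for what follows. An isometry $g$ is either \emph{elliptic} or \emph{hyperbolic}. In the first case, $\Fix g$ is a closed subtree containing the midpoint of every segment $[x,g.x]$. In the second case, $g$ translates a line $\Axis_T(g)$ from a repelling end to an attracting end. The length function $l_T$ records translation lengths.

An action is \emph{non-trivial} if it has a hyperbolic element, and \emph{minimal} if $T$ is the only non-empty invariant subtree. A trivial action fixes a point of the completion or an end, and preserves the corresponding balls or horoballs. So it is minimal only if $T$ is a point. A non-trivial minimal tree is a union of axes.

A non-trivial action fixes an end, or preserves a line, or has two axes with no common end. In the last case it is \emph{irreducible}. If $G$ fixes an end $\omega$, then $\omega$ is an end of every axis, and the signed translation length towards $\omega$ is a homomorphism $\chi:G\to\bbR$ with $|\chi|=l_T$. Finally, $T$ \emph{refines} $T'$ if there is a continuous equivariant surjection $f:T\to T'$ such that $f([x,y])\subset[f(x),f(y)]$ for all $x,y$.

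We need two results on CAT(0) spaces. The first is the Bruhat--Tits criterion \cite[II.1.9]{BH}: a geodesic space is CAT(0) if and only if
\begin{equation}\label{eq_CN}
d(c,m)^2+\tfrac14 d(a,b)^2\leq \tfrac12 d(c,a)^2+\tfrac12 d(c,b)^2
\end{equation}
for all points $a,b,c$ and every midpoint $m$ of $a$ and $b$. The second is Reshetnyak's theorem \cite[II.11.1]{BH}: gluing two CAT(0) spaces by an isometry between non-empty complete convex subsets gives a CAT(0) space.

\subsection{Two lemmas on hyperbolic elements}

\begin{lem}\label{lem_line}
If the action of $G$ on $T$ is irreducible, every line $L\subset T$ is disjoint from one of its translates.
\end{lem}

\begin{proof}
A line having no common end with $\Axis_T(g)$ has bounded projection on this axis, so its translates under $\langle g^n\rangle$ are pairwise disjoint for $n$ large. Applied to two axes with no common end, this gives infinitely many disjoint axes. One of them has no common end with $L$, and we apply the same remark to $L$.
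\end{proof}

\begin{lem}\label{lem_doubly}
If $G$ acts non-trivially on $T_1$ and on $T_2$, then some element of $G$ is \emph{doubly hyperbolic}, that is, hyperbolic in both trees.
\end{lem}

\begin{fact}\label{fact_power}
Let $a$ be a hyperbolic isometry and $b$ an elliptic isometry of $T$. There is $m\in\{1,2\}$ such that $a^nb^m$ is hyperbolic for all $n\geq1$.
\end{fact}

\begin{proof}[Proof of the lemma from the fact]
Take $a$ hyperbolic in $T_1$ and $b$ hyperbolic in $T_2$, and suppose that neither is doubly hyperbolic. The fact gives $m$ such that $a^kb^m$ is hyperbolic in $T_1$ for all $k\geq1$, and $n$ such that $b^ka^n$ is hyperbolic in $T_2$ for all $k\geq1$. Since $a^nb^m$ and $b^ma^n$ are conjugate, they are doubly hyperbolic.
\end{proof}

\begin{proof}[Proof of the fact]
Let $p$ be a point of $\Fix b$ closest to $\Axis_T(a)$. For $n\geq 1$, the points $a^n.p$ lie in a single direction $\delta_+$ at $p$, and the points $a^{-n}.p$ in a single direction $\delta_-$. Suppose that $b.\delta_+=b^2.\delta_+=\delta_-$. Then $\delta_+=b.\delta_+=\delta_-$. Hence $p$ is off the axis, $\delta_+$ contains the axis, and $b$ fixes an initial segment of the bridge from $p$ to the axis. This contradicts the choice of $p$.

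So $b^m.\delta_+\neq\delta_-$ for some $m\in\{1,2\}$. For $g=a^nb^m$, the points $g.p\in\delta_+$ and $g^{-1}.p\in b^{-m}.\delta_-$ lie in distinct directions at $p$. If $g$ were elliptic, it would fix the midpoints of $[p,g.p]$ and $[p,g^{-1}.p]$, and therefore $p$. But $g.p\neq p$.
\end{proof}

\section{Hulls and examples}\label{sec_hull}

We write $z=(z_1,z_2)$ for a point of $T_1\times T_2$, and $p_i$ for the projection to $T_i$. A \emph{quadrant} is a product $\delta_1\times\delta_2$ of directions $\delta_i\subset T_i$.

\begin{dfn}[Hull, full set]
For $A\subset T_1\times T_2$, let $\Hull(A)$ be the complement of the union of all quadrants which miss $A$. Say that $A$ is \emph{full} if $p_1(A)=T_1$ and $p_2(A)=T_2$.
\end{dfn}

The hull of $A$ is closed and contains $A$. Its fibers are convex, being intersections of complements of directions. It increases with $A$, and it is invariant if $A$ is. The same quadrants miss $A$ and $\Hull(A)$, so $\Hull(A)$ is its own hull.

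In the two examples below, $T_1=T_2=\bbR$ and a subgroup $G\subset\bbR$ acts on both lines by translations. They show what each hypothesis has to prevent.

\paragraph{Example 1: $G$ is dense.} Hypothesis (a) fails. The hulls of the orbits are the lines parallel to the diagonal. They are full, but have no common point.

\paragraph{Example 2: $G=\bbZ$.} Now (b) fails too. Each orbit is its own hull, so these hulls are not full.

\section{When do the hulls of all orbits meet?}\label{sec_point}

\begin{prop}\label{prop_point}
Let $T_1,T_2$ be non-trivial actions of $G$ satisfying (a). Then some point of $T_1\times T_2$ lies in the hull of every orbit.
\end{prop}

Say that a hyperbolic element $g$ \emph{enters} a direction $\delta$ if its attracting end is an end of $\delta$ and its repelling end is not. Say that $g$ \emph{leaves} $\delta$ if $g^{-1}$ enters $\delta$. In both cases, the axis of $g$ contains the base point of $\delta$.

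\begin{lem}[compare {\cite[Criterion 3.3]{Gui}}]\label{lem_enter}
Suppose that no point lies in the hull of every orbit, and let $a,b$ be doubly hyperbolic. Then there are directions $\delta_i\subset T_i$ such that each of $a$ and $b$, up to inversion, enters $\delta_1$ and leaves $\delta_2$.
\end{lem}

\begin{proof}
Let $o_i$ be a point of $\Axis_{T_i}(a)$ closest to $\Axis_{T_i}(b)$. By assumption, $(o_1,o_2)$ lies in a quadrant $\delta_1\times\delta_2$ which misses some orbit $G.z$.

Let $g$ be a doubly hyperbolic element whose axis in $T_i$ meets $\delta_i$ for $i=1,2$. Each $\delta_i$ contains at least one end of this axis. They cannot both contain the attracting end, since $g^n.z$ would then lie in $\delta_1\times\delta_2$ for $n$ large. The same holds for the repelling end. So, up to inversion, $g$ enters $\delta_1$ and leaves $\delta_2$.

This applies to $g=a$. In particular, $\delta_i$ is based at a point of $\Axis_{T_i}(a)$ other than $o_i$. The shortest path from $o_i$ to $\Axis_{T_i}(b)$ meets $\Axis_{T_i}(a)$ only at $o_i$, so it stays in $\delta_i$. Thus the same argument applies to $g=b$.
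\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_point}]
Suppose that there is no such point. By Lemma \ref{lem_enter}, the axes of any two doubly hyperbolic elements intersect, in each tree. Applying this to the conjugates of the element given by Lemma \ref{lem_doubly}, we find in each tree a line meeting all its translates. By Lemma \ref{lem_line}, neither action is irreducible. So the length functions are not homothetic.

For each $i$, a subgroup of index at most $2$ fixes an end $\omega_i$ of $T_i$. Let $G_0$ be the intersection of these two subgroups, and let $\chi_i:G_0\to\bbR$ be the signed translation length towards $\omega_i$. Since $G_0$ contains all squares and $|\chi_i(g^2)|=2l_{T_i}(g)$, the homomorphisms $\chi_1,\chi_2$ are linearly independent. The image of $(\chi_1,\chi_2)$ therefore contains a lattice of $\bbR^2$, and there are $a,b\in G_0$ with
$$\chi_1(a)\chi_2(a)>0>\chi_1(b)\chi_2(b).$$
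These elements are doubly hyperbolic, and inverting them does not affect the inequalities. So we may assume that both enter a direction $\delta_1$ and leave a direction $\delta_2$. But then $\chi_i(a)$ and $\chi_i(b)$ have the same sign, since this sign depends only on whether $\omega_i$ is an end of $\delta_i$. This is a contradiction.
\end{proof}

\section{Geometry of the hull of an orbit}\label{sec_geometry}

\subsection{The hull is full}

\begin{prop}\label{prop_full}
Let $T_1,T_2$ be non-trivial minimal actions of $G$ satisfying (b). Then the hull of every orbit $O\subset T_1\times T_2$ is full.
\end{prop}

\begin{proof}
By minimality, $T_i$ is the convex hull of $p_i(O)$. Suppose for instance that $\Hull(O)$ misses $\{x\}\times T_2$. We construct a simplicial tree contradicting (b).

\paragraph{Step 1: cutting the orbit in two.}
Choose $a,b\in O$ with $x\in[a_1,b_1]$. The segment $I=\{x\}\times[a_2,b_2]$ is covered by quadrants missing $O$. If such a quadrant meets $I$, its $i$-th factor contains $a_i$ or $b_i$. As it contains neither $a$ nor $b$, it is of one of two types. Either its first factor contains $a_1$ but not $b_1$ and its second factor contains $b_2$ but not $a_2$, or the same holds with $a$ and $b$ exchanged.

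The endpoint $(x,b_2)$ is covered by a quadrant of the first type, and $(x,a_2)$ by one of the second type. Since $I$ is connected, some quadrant $\delta_1\times\delta_2$ of the first type meets some quadrant $\eta_1\times\eta_2$ of the second type. The directions $\delta_i$ and $\eta_i$ are not nested, so $\delta_i\cup\eta_i=T_i$ by \eqref{eq_nested}. For $z\in O$ we get
$$z_1\in\delta_1\ \Rightarrow\ z_2\notin\delta_2\ \Rightarrow\ z_2\in\eta_2\ \Rightarrow\ z_1\notin\eta_1\ \Rightarrow\ z_1\in\delta_1 .$$
These conditions are thus equivalent, and they define a partition $W=\{P,P'\}$ of $O$ with
$$a\in P\subset\eta_1^*\times\delta_2^*,\qquad b\in P'\subset\delta_1^*\times\eta_2^*.$$

\paragraph{Step 2: the partition defines an edge in each tree.}
Since $\delta_i^*\cap\eta_i^*=\emptyset$, the closed convex hulls $S_i$ and $S_i'$ of $p_i(P)$ and $p_i(P')$ are disjoint. Let $e_i$ be their bridge, without its endpoints. The subtree $S_i\cup e_i\cup S'_i$ contains $p_i(O)$, so it is all of $T_i$. Hence $e_i$ is open, and each of its points cuts $T_i$ into exactly two directions, which induce the partition $W$ on $O$.

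It follows that $g.W=W$ whenever $g.e_i$ meets $e_i$. Conversely, $g.W=W$ implies $g.e_i=e_i$, because $W$ determines $e_i$. So distinct translates of $e_i$ are disjoint, and $g.e_i\mapsto g.W$ is a bijection onto the set of translates of $W$.

\paragraph{Step 3: collapsing.}
The translates of $e_i$ are disjoint open arcs of equal length without branch points, so a segment meets only finitely many of them. Collapse each component of $T_i\setminus G.e_i$ to a point, and rescale so that $e_i$ has length $1$. This gives a simplicial tree $T'_i$, and $T_i$ refines $T_i'$ through the Lipschitz collapse map $f_i$. The action on $T'_i$ is non-trivial, since an element whose axis meets $e_i$ remains hyperbolic in $T'_i$.

For $z,w\in O$, the distance from $f_i(z_i)$ to $f_i(w_i)$ is the number of translates of $W$ separating $z$ from $w$. It does not depend on $i$. Therefore $f_1(z_1)\mapsto f_2(z_2)$ is a well defined equivariant isometry from $f_1(p_1(O))$ onto $f_2(p_2(O))$. It extends uniquely, hence equivariantly, to an isometry between their convex hulls $T'_1$ and $T'_2$. So $T_1$ and $T_2$ both refine $T'_2$, contradicting (b).
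\end{proof}

\subsection{Retracting onto a full hull}

In the rest of this section, $C\subset T_1\times T_2$ is a full set with $\Hull(C)=C$. Call a quadrant \emph{free} if it misses $C$, so that the complement of $C$ is the union of the free quadrants.

\begin{prop}\label{prop_retract}
There is a Lipschitz retraction $r:T_1\times T_2\to C$, and $C$ is a strong deformation retract of $T_1\times T_2$. In particular, $C$ is connected. If $C$ is $G$-invariant, the retraction and the deformation are equivariant.
\end{prop}

\begin{proof}
Define the \emph{depth} of a point $z$ in a quadrant $\delta_1\times\delta_2$ as $\min_i d(z_i,\delta_i^*)$. Let $t(z)\geq0$ be the supremum of the depths of $z$ in all free quadrants. It vanishes exactly on $C$, where we set $r(z)=z$.

\paragraph{Step 1: definition of $r(z)$ for $z\notin C$.}
As $C$ is full, we can choose $w_1,w_2$ such that $(w_1,z_2)$ and $(z_1,w_2)$ lie in $C$. A free quadrant contains neither of these points, so
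\begin{equation}\label{eq_base}
\text{if $\delta_1\times\delta_2$ is free and contains $z$, then $\delta_i$ is based on $[z_i,w_i]$.}
\end{equation}
In particular $t(z)\leq d(z_i,w_i)$. For $0<s\leq t(z)$, let $z_i^s$ be the point of $[z_i,w_i]$ at distance $s$ from $z_i$, and let $Q_s$ be the quadrant based at $(z_1^s,z_2^s)$ which contains $z$. By \eqref{eq_base}, $Q_s$ lies in every free quadrant in which $z$ has depth at least $s$. So $Q_s$ is free for $s<t(z)$. The union of these quadrants is $Q(z)=Q_{t(z)}$, which is therefore free too.

Let $r(z)=(r_1(z),r_2(z))$ be the base point of $Q(z)$. By \eqref{eq_base}, $r_i(z)$ lies on $[z_i,w_i]$ for \emph{every} choice of $w_i$, at distance $t(z)$ from $z_i$. Thus $r$ depends on no choice, and is equivariant if $C$ is invariant.

\paragraph{Step 2: $r(z)$ lies in $C$.}
Write $Q(z)=\delta_1\times\delta_2$, and suppose that $r(z)$ lies in a free quadrant $\eta_1\times\eta_2$. The open set $\eta_i$ contains the base point of $\delta_i$, so it meets $\delta_i$ and is not contained in $\delta_i$. If we had $\delta_1\cup\eta_1=T_1$, then $C$ would miss $T_1\times(\delta_2\cap\eta_2)$, although it is full. So $\ol{\delta_1}\subset\eta_1$ by \eqref{eq_nested}, and likewise $\ol{\delta_2}\subset\eta_2$. The depth of $z$ in $\eta_1\times\eta_2$ then exceeds $t(z)$, which is impossible.

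\paragraph{Step 3: $r$ is Lipschitz.}
Take two points $z,z'$, and let $\eps=\max_i d(z_i,z'_i)$. Their depths in any quadrant differ by at most $\eps$, so $|t(z)-t(z')|\leq\eps$. If $t(z)$ and $t(z')$ are both at most $\eps$, then $d(r_i(z),r_i(z'))\leq3\eps$. Otherwise, say $t(z)>\eps$, so that $z'\in Q(z)$. By \eqref{eq_base} applied to $z'$, the points $r_i(z)$ and $r_i(z')$ lie on one segment issuing from $z'_i$. Their distances to $z'_i$ are both within $\eps$ of $t(z)$, so $d(r_i(z),r_i(z'))\leq2\eps$.

\medskip
The deformation moves each $z_i$ at constant speed along $[z_i,r_i(z)]$ in unit time. It is continuous because segments in a tree depend continuously on their endpoints. It fixes $C$, and is equivariant when $r$ is.
\end{proof}

\subsection{A full hull is CAT(0)}

Give $T_1\times T_2$ the metric $(d_{T_1}^2+d_{T_2}^2)^{1/2}$, and denote by $d_Y$ the path metric induced on a subset $Y$. Since $r$ is Lipschitz, $d_C$ is finite.

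\begin{prop}\label{prop_cat0}
The space $(C,d_C)$ is CAT(0).
\end{prop}

\begin{proof}
Let $A\subset C$ be finite and non-empty. Let $K_i$ be the convex hull of $p_i(A)$, and let $X=C\cap(K_1\times K_2)$.

\paragraph{Step 1: reduction to $X$.}
Let $\pi_i:T_i\to K_i$ be the closest point projection, and $\pi=(\pi_1,\pi_2)$. Suppose that $\pi(z)$ lies in a free quadrant $\delta_1\times\delta_2$. As $\delta_2$ meets $K_2$, it contains $a_2$ for some $a\in A$, and then $a_1\notin\delta_1$. Since $\pi_1(z_1)\in[z_1,a_1]$ and $\delta_1^*$ is convex, we get $z_1\in\delta_1$. Symmetrically $z_2\in\delta_2$, so $z\notin C$.

Thus $\pi$ restricts to a $1$-Lipschitz retraction of $C$ onto $X$. Hence $p_1(X)=K_1$, and $d_X=d_C$ on $X$. As \eqref{eq_CN} involves only four points and $A$ is arbitrary, it suffices to prove that $(X,d_X)$ is CAT(0). If $K_1$ is a point, $X$ is a tree, so we assume that it is not.

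\paragraph{Step 2: approximating $X$ by blocks.}
Subdivide the finite tree $K_1$ into finitely many closed edges of length at most $1/n$. For each edge $e$, let $S_e\subset K_2$ be the closed convex hull of $\bigcup_{x\in e}X_x$. Set
$$Y_n=\bigcup_e\, e\times S_e,\qquad\text{so that}\quad X\subset Y_n\subset K_1\times K_2 .$$
Every accumulation point $z$ of a sequence $z^n\in Y_n$ lies in $X$. Indeed, if $\delta_1\times\delta_2$ is free and $z_1\in\delta_1$, then all short enough edges $e$ near $z_1$ lie in $\delta_1$. They satisfy $S_e\subset\delta_2^*$, so $z_2\in\delta_2^*$.

Each block $e\times S_e$ is a product of trees, hence CAT(0). Order the edges so that each edge $e$ after the first meets the union of the earlier ones in a single vertex $v$. Its block meets the union of the earlier blocks in
$$\{v\}\times\bigcup_{e'}\,(S_e\cap S_{e'}),$$
where $e'$ runs over the earlier edges containing $v$. The subtrees $S_e\cap S_{e'}$ all contain the non-empty fiber $X_v$, so this set is non-empty, compact, and convex in $T_1\times T_2$. For the path metrics, adding the block is therefore a gluing along a complete convex subset. By Reshetnyak's theorem and induction, $Y_n$ is CAT(0) for its path metric $d_n$.

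\paragraph{Step 3: passing to the limit.}
Clearly $d_n\leq d_X$ on $X$. Suppose that $z^n,w^n\in Y_n$ converge to $z,w$, and that $L=\liminf d_n(z^n,w^n)$ is finite. By the Arzel\`a--Ascoli theorem in $K_1\times K_2$, a subsequence of the geodesics of $Y_n$ from $z^n$ to $w^n$ converges to a path of length at most $L$. This path lies in $X$ by Step 2. Hence
\begin{equation}\label{eq_lsc}
d_X(z,w)\leq\liminf d_n(z^n,w^n).
\end{equation}
For constant sequences, the path has length at most $d_X(z,w)$, so $X$ is geodesic.

Given $a,b\in X$, let $m^n$ be their midpoint in $Y_n$. After extraction, $m^n$ converges to some $m\in X$. For $c\in X$, write \eqref{eq_CN} for $a,b,c,m^n$ in $Y_n$. Using \eqref{eq_lsc} on the left and $d_n\leq d_X$ on the right, we obtain \eqref{eq_CN} for $a,b,c,m$ in $X$. When $c$ is a midpoint of $a$ and $b$ in $X$, this inequality gives $c=m$. So $m$ is their only midpoint, and $X$ satisfies the Bruhat--Tits criterion.
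\end{proof}

\section{The smallest admissible set}\label{sec_smallest}

One last lemma is needed.

\begin{lem}[compare {\cite[Lemma 5.4]{Gui}}]\label{lem_hull}
If $F\subset T_1\times T_2$ is closed, connected, full, and has convex fibers, then $\Hull(F)=F$.
\end{lem}

\begin{proof}[Proof of the Main Theorem from the lemma]
If one tree is a point, the product is a minimal tree. It is then its own only admissible subset, and the theorem is clear. So assume that both actions are non-trivial. Let $o$ be the point given by Proposition \ref{prop_point}, and set
$$\calc=\Hull(G.o).$$
This set is non-empty, closed and invariant, has convex fibers, and is its own hull. It is full by Proposition \ref{prop_full}. By Proposition \ref{prop_retract}, it is an equivariant strong deformation retract of $T_1\times T_2$, so it is connected, hence admissible. It is CAT(0) by Proposition \ref{prop_cat0}.

Let $F$ be any admissible set. Its projections are non-empty invariant subtrees, so $F$ is full by minimality, and $\Hull(F)=F$ by the lemma. Since $F$ contains an orbit, it contains the hull of this orbit, and therefore $o$. So $G.o\subset F$, and $\calc\subset\Hull(F)=F$.
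\end{proof}

\begin{proof}[Proof of the lemma]
All fibers of $F$ are non-empty closed subtrees. Given $(x,y)\notin F$, we look for a quadrant containing $(x,y)$ and missing $F$. Let $u$ be the midpoint of the bridge from $x$ to $F^y$. Then $(u,y)\notin F$, and we let $v$ be the midpoint of the bridge from $y$ to $F_u$. Let $\delta_2$ be the direction at $v$ containing $y$, so that $\ol{\delta_2}$ misses $F_u$. As $(u,v)\notin F$, the fiber $F^v$ lies in a single direction $\eta$ at $u$. For every other direction $\delta_1$ at $u$, the set
$$\partial(\delta_1\times\delta_2)=(\{u\}\times\ol{\delta_2})\cup(\delta_1\times\{v\})$$
misses $F$. Since $F$ is connected and is not contained in $\delta_1\times\delta_2$, it misses this quadrant. As $y\in\delta_2$, this forces $F^y\subset\eta$. But $u$ separates $x$ from $F^y$, so $x$ lies in one of the directions $\delta_1\neq\eta$. Then $\delta_1\times\delta_2$ is the required quadrant.
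\end{proof}

\end{document}
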